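\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{C*-diagonals in AH-algebras via split connecting maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Raad that separable unital AH-algebras with base spaces of dimension at most one have C*-diagonals. It uses connecting maps which decompose continuously into irreducible representations, but which need not be injective or maximally homogeneous. The same criterion applies to Villadsen algebras. An example shows that separability cannot be dropped.
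\end{abstract}

\maketitle

\section{Introduction}

By the work of Kumjian and Renault \cite{Kum,Ren}, a C*-diagonal presents the ambient C*-algebra as the algebra of a twisted principal \'etale groupoid. Such presentations exist for all classifiable simple C*-algebras \cite{Li20,ES}. Outside this class, Li and Raad \cite{LR} constructed C*-diagonals in two families of AH-algebras: those with base spaces of dimension at most one, and those with generalized diagonal connecting maps. Groupoid models for diagonal connecting maps are studied further in \cite{RT}.

The aim of this note is a simpler proof for the first family, which is the main result of \cite{LR}. The original proof rewrites the inductive system over finite graphs and makes the connecting maps injective using \cite{EGL}. It then applies an approximation theorem of L.~Li \cite{Li97} to make them maximally homogeneous in the sense of Thomsen \cite{Tho}, meaning that their eigenvalues are pairwise distinct at every point. This may destroy injectivity, which is restored by a long case analysis of eigenvalue functions. Summands with zero-dimensional base are treated separately. Finally, the limit theorem of \cite{BL,Li20} is applied.

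We keep the idea of perturbing the connecting maps, but need none of these results. There are two reasons. First, distinct eigenvalues serve only to single out a decomposition of each fibre representation into irreducibles. It is enough that such decompositions can be chosen continuously, and we then call the map \emph{split} (Definition~\ref{def:split}). Approximation by split maps comes down to the connectedness of unitary groups. Secondly, the diagonals in the building blocks are governed by a finite averaging formula which survives in every quotient. So injectivity plays no role, and a one-sided intertwining suffices.

We now state the results. The first is the general criterion.

\begin{introthm}[see Proposition~\ref{prop:split}]\label{thmA}
If a unital AH-system has split connecting maps and its first building block has a C*-diagonal, then every nonzero quotient of its limit has a C*-diagonal.
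\end{introthm}

Maximally homogeneous maps are split, so this contains \cite[Corollary~3.4]{LR}. We show that every separable AH-algebra with base spaces of dimension at most one is such a quotient. This gives the main theorem, \cite[Theorem~3.6]{LR}.

\begin{introthm}[see Theorem~\ref{thm:main}]\label{thmB}
Let $A$ be a separable unital AH-algebra whose base spaces are compact Hausdorff spaces of covering dimension at most one. Then $A$ has a C*-diagonal.
\end{introthm}

Separability is not stated in \cite{LR}, but it is implicit there, since the proof begins by writing $A$ as the limit of a sequence of algebras over finite complexes. It is automatic for metrizable base spaces. Without it the statement is false, even for connected base spaces (Example~\ref{ex:nonsep}).

The existence result for the second family of \cite{LR} also follows at once from our criterion.

\begin{introthm}[see Theorem~\ref{thm:gendiag}]\label{thmC}
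The limit of a unital AH-system with generalized diagonal connecting maps has a C*-diagonal, whether or not these maps are injective.
\end{introthm}

Several ingredients adapt known arguments. Proposition~\ref{prop:limit} is a special case of the limit theorems in \cite{DP,BL,Li20}, and its faithfulness argument follows Donsig and Pitts \cite{DP}. The inductive step in Proposition~\ref{prop:split} generalizes \cite[Proposition~3.3]{LR}. Lemma~\ref{lem:join} and Proposition~\ref{prop:approx} are modelled on the classical approximate lifting of graphs through maps with connected fibres (see \cite{Lac}). The intertwining is Elliott's (see \cite[\S~2.3]{Ror}). We prove all of these in the form needed, so that Theorem~\ref{thmB} depends only on textbook facts.

\section{Preliminaries}

\subsection{AH-algebras}\label{ss:AH}

All C*-algebras, subalgebras and homomorphisms are unital. A \emph{building block} is the algebra $B$ of continuous sections of a locally trivial bundle of matrix algebras over a compact Hausdorff space $X$. The space $X$ need not be connected and the matrix size may vary, so finite direct sums are included. An \emph{AH-algebra} is the limit of a sequence of building blocks.

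We identify $C(X)$ with the centre of $B$, and write $D(x)$ for the image of a subalgebra $D\subseteq B$ in the fibre $B(x)$. For a homomorphism $\varphi$ into $B$ we put $\varphi_x(a)=\varphi(a)(x)$. Recall that the irreducible representations of $B$ are, up to unitary equivalence, the point evaluations.

A \emph{graph} is a finite simplicial complex of dimension at most one. The condition $\dim X\le 1$ means that every open cover of $X$ has a finite open refinement in which no point lies in three sets. The nerve of such a refinement is a graph. Over such an $X$, every bundle with fibre $M_r$ is trivial: its classifying map factors up to homotopy through one of these nerves, and $BPU(r)$ is simply connected. So building blocks of dimension at most one have the form
\begin{equation}\label{eq:block}
 \bigoplus_{i=1}^N C(X_i,M_{r_i}),\qquad \dim X_i\le 1.
\end{equation}
Their quotients are restrictions to closed subsets, and hence have the same form. If all the $X_i$ are graphs, we call \eqref{eq:block} a \emph{graph block}.

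\subsection{C*-diagonals in inductive limits}\label{ss:diag}

\begin{definition}[\cite{Kum,Ren}]
A maximal abelian subalgebra (masa) $D\subseteq A$ is a \emph{C*-diagonal} if
\begin{itemize}
\item $A$ is generated by the \emph{normalizers}, the elements $v$ with $vDv^*\cup v^*Dv\subseteq D$;
\item there is a faithful conditional expectation of $A$ onto $D$;
\item every character of $D$ extends to a unique state of $A$.
\end{itemize}
\end{definition}

A subalgebra $D$ of a building block over $X$ is a \emph{fibrewise diagonal} if it contains $C(X)$ and every $D(x)$ is a masa in the fibre.

Note that a surjection $\rho\colon A\to M_r$ maps any C*-diagonal $D$ onto a masa. Otherwise $\rho(D)$ would have a minimal projection of rank at least two, and the vector states under it would give different extensions of one character of $D$. In particular, a C*-diagonal in a building block is a fibrewise diagonal.

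\begin{lemma}\label{lem:avg}
Let $D$ be a fibrewise diagonal in a building block $B$. Then there are finitely many positive elements $d_j\in D$ with
\begin{equation}\label{eq:avg}
 \sum_j d_j^2=1\qquad\text{and}\qquad d_jBd_j\subseteq D\ \text{ for all } j.
\end{equation}
\end{lemma}

\begin{proof}
Given $x\in X$ with $B(x)\cong M_r$, choose a self-adjoint $h\in D$ such that $h(x)$ has eigenvalues $1,\dots,r$. Functional calculus on $h$ gives positive $e_1,\dots,e_r\in D$ whose values, on a neighbourhood $U$ of $x$, are rank one projections with sum $1$. If $f\in C(X)$ is positive and supported in $U$, then
\[
 (fe_i)\,b\,(fe_i)=f^2\operatorname{Tr}(e_ib)\,e_i\in D\qquad(b\in B).
\]
Cover $X$ by finitely many such $U$, and choose corresponding functions $f$ whose squares sum to $1$. The elements $fe_i$ satisfy \eqref{eq:avg}.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $B_1\subseteq B_2\subseteq\cdots$ be subalgebras of $A$ with dense union, and let $D_n\subseteq B_n$ be abelian subalgebras. Suppose that for each $n$
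\begin{enumerate}
\item[(i)] there are positive $d_{n,j}\in D_n$ satisfying \eqref{eq:avg} for the pair $(B_n,D_n)$;
\item[(ii)] $D_{n+1}=C^*(D_n,C_n)$ for a subalgebra $C_n$ which commutes with $B_n$.
\end{enumerate}
Then $D=\overline{\bigcup_n D_n}$ is a C*-diagonal in $A$.
\end{proposition}

\begin{proof}
Define unital completely positive maps $P_n\colon A\to A$ by $P_n(a)=\sum_j d_{n,j}\,a\,d_{n,j}$. They commute with each other, they fix the commutant of $D$ pointwise, and $P_n(B_n)\subseteq D$. For $a\in B_k$ and $n\ge k$ we therefore have
\[
 P_n(a)=P_kP_n(a)=P_nP_k(a)=P_k(a).
\]
So the $P_n$ converge pointwise to a conditional expectation $P$ onto $D$. As $P$ fixes the commutant of $D$, the algebra $D$ is a masa. If a state $\omega$ restricts to a character of $D$, then $D$ lies in its multiplicative domain. Hence $\omega=\omega\circ P_n$ for all $n$, and $\omega=\omega\circ P$. This gives unique extension.

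By (i), $B_n$ is spanned by the elements $v=d_{n,i}\,b\,d_{n,j}$ with $b\in B_n$, and these normalize $D_n$. By (ii), $D$ is the closed span of products $dc$, where $d\in D_n$ and $c\in D$ commutes with $B_n$. Since $v(dc)v^*=(vdv^*)c$, and likewise for $v^*$, the elements $v$ normalize $D$. So the normalizers generate $A$.

It remains to show that the closed left ideal $L=\{a: P(a^*a)=0\}$ is zero. Let $v$ be a normalizer and $\chi$ a character of $D$, and put $\omega(a)=\chi(P(v^*av))$. As $vv^*\in D$, we have
\[
 \omega(d)\omega(d')=\chi(v^*d\,vv^*d'v)=\chi(v^*v\,v^*dd'v)=\omega(1)\omega(dd')\qquad(d,d'\in D).
\]
So the positive functional $\omega$ is a multiple of a state extending a character of $D$, whence $\omega=\omega\circ P$. Thus $\omega(a^*a)=0$ for $a\in L$, and since $\chi$ was arbitrary, $Lv\subseteq L$. Therefore $L$ is a two-sided ideal. If $b\in L\cap B_n$, then $P_n(b^*b)=0$, so $bd_{n,j}=0$ for all $j$, and $b=0$. The quotient map $A\to A/L$ is thus isometric on every $B_n$, and $L=0$.
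\end{proof}

\section{C*-diagonals in AH-algebras with split connecting maps}

A \emph{splitting} of a representation $\pi\colon B\to M_m$ is a masa $S$ of the commutant $\pi(B)'\subseteq M_m$. Equivalently, $S$ is spanned by the projections onto the summands of an orthogonal decomposition of $\pi$ into irreducible representations.

\begin{definition}\label{def:split}
A homomorphism $\psi\colon B\to\tilde B$ of building blocks is \emph{split} if there is a subalgebra $C\subseteq\tilde B$ such that $C(y)$ is a splitting of $\psi_y$ for every point $y$ of the base space of $\tilde B$.
\end{definition}

Such a $C$ is abelian and commutes with $\psi(B)$. We may enlarge it to contain the centre of $\tilde B$, as this does not change its fibres.

\begin{remark}
The map $\psi$ is \emph{maximally homogeneous} if each $\psi_y$ is a sum of evaluations at pairwise distinct points. Then $\psi$ is split, with $C$ the image of the centre of $B$. For a general split map the points may coincide. The irreducible summands may also be permuted along loops in the base space.
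\end{remark}

\begin{proposition}\label{prop:split}
Let $\psi_n\colon B_n\to B_{n+1}$ be split homomorphisms of building blocks, and suppose that $B_1$ has a fibrewise diagonal $D_1$. Let $\rho_n\colon B_n\to A$ be homomorphisms with $\rho_{n+1}\psi_n=\rho_n$ whose images have dense union. Then $A$ has a C*-diagonal.
\end{proposition}

\begin{proof}
Choose $C_n\subseteq B_{n+1}$ as in Definition~\ref{def:split}, containing the centre, and put $D_{n+1}=C^*(\psi_n(D_n),C_n)$. Suppose that $D_n$ is a fibrewise diagonal. We have
\[
 D_{n+1}(y)=\bigoplus_q q\,(\psi_n)_y(D_n),
\]
where $q$ runs through the minimal projections of $C_n(y)$. Each representation $q(\psi_n)_y$ is equivalent to a point evaluation, so it maps $D_n$ onto a masa of $qB_{n+1}(y)q$. Hence $D_{n+1}$ is a fibrewise diagonal too.

By Lemma~\ref{lem:avg}, every pair $(B_n,D_n)$ satisfies \eqref{eq:avg}, and this condition passes to homomorphic images. So Proposition~\ref{prop:limit} applies to the subalgebras $\rho_n(B_n)$, $\rho_n(D_n)$ and $\rho_{n+1}(C_n)$ of $A$.
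\end{proof}

We turn to approximation by split maps. Fix a graph block $B=\bigoplus_i C(X_i,M_{r_i})$ and $m\geq 1$. Let $R$ be the Hausdorff space of representations $B\to M_m$, with the topology of pointwise norm convergence. A \emph{split path} in $V\subseteq R$ is a family $(\pi_t,S_t)_{t\in[0,1]}$ in which $\pi_t$ is a continuous path in $V$, each $S_t$ is a splitting of $\pi_t$, and $S_t=u_tS_0u_t^*$ for a continuous path of unitaries $u_t$. Split paths can be reversed and concatenated.

\begin{lemma}\label{lem:join}
The space $R$ has a basis of open sets $W$ with the following property: if $S_0,S_1$ are splittings of $\pi_0,\pi_1\in W$, then a split path in $W$ joins $(\pi_0,S_0)$ to $(\pi_1,S_1)$.
\end{lemma}

\begin{proof}
Two splittings of the same representation $\pi$ are conjugate by a unitary in the finite-dimensional C*-algebra $\pi(B)'$, whose unitary group is path connected. So they are joined by a split path along which $\pi$ is constant. Consequently, for $V\subseteq R$ open, being joined by a split path in $V$ is an equivalence relation on $V$ that does not depend on the splittings at the endpoints. Every equivalence class $W$ has the stated property. It suffices to show that $W$ is open.

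Let $E$ be the disjoint union of the finitely many spaces $U(m)\times X_{i_1}\times\dots\times X_{i_k}$ with $r_{i_1}+\dots+r_{i_k}=m$. It is compact and locally path connected. Define $p\colon E\to R$ by
\[
 p(u,x_1,\dots,x_k)(b)=u\operatorname{diag}\bigl(b(x_1),\dots,b(x_k)\bigr)u^*.
\]
This is a continuous surjection from a compact space to a Hausdorff space, hence a quotient map. Every path in $E$ gives a split path, with splittings $u(\C 1_{r_{i_1}}\oplus\dots\oplus\C 1_{r_{i_k}})u^*$. So $p^{-1}(W)$ is a union of path components of the open set $p^{-1}(V)$. It is therefore open, and so is $W$.
\end{proof}

The next result replaces the target by a graph block and makes the map split, in a single step.

\begin{proposition}\label{prop:approx}
Let $\varphi\colon B\to Q$ be a homomorphism from a graph block to an algebra of the form \eqref{eq:block}. Let $F\subseteq B$ be finite, $a\in Q$ and $\eps>0$. Then there are a graph block $\tilde B$, a split homomorphism $\psi\colon B\to\tilde B$, a homomorphism $\theta\colon\tilde B\to Q$ and an element $\tilde b\in\tilde B$ with
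\[
 \norm{\theta\psi(b)-\varphi(b)}<\eps\quad(b\in F),\qquad \norm{\theta(\tilde b)-a}<\eps.
\]
\end{proposition}

\begin{proof}
We may treat the summands of $Q$ separately, so let $Q=C(Y,M_m)$. The map $y\mapsto\varphi_y$ from $Y$ to $R$ is continuous. Since $\dim Y\le1$, there are a finite cover of $Y$ by nonempty open sets $U_\alpha$, no three of which meet, and sets $W_\alpha$ as in Lemma~\ref{lem:join}, such that
\begin{enumerate}
\item[(a)] $\varphi_y\in W_\alpha$ for $y\in U_\alpha$;
\item[(b)] $\norm{\pi(b)-\pi'(b)}<\eps$ for $\pi,\pi'\in W_\alpha$ and $b\in F$;
\item[(c)] $\norm{a(y)-a(y')}<\eps$ for $y,y'\in U_\alpha$.
\end{enumerate}
Let $\Gamma$ be the nerve of the cover, with vertices $v_\alpha$. A subordinate partition of unity $(h_\alpha)$ defines a map $g\colon Y\to\Gamma$ by $g(y)=\sum_\alpha h_\alpha(y)v_\alpha$. Put $\tilde B=C(\Gamma,M_m)$ and $\theta(f)=f\circ g$.

Choose $y_\alpha\in U_\alpha$ and a splitting $S_\alpha$ of $\varphi_{y_\alpha}$. For each edge $[v_\alpha,v_\beta]$, choose $z\in U_\alpha\cap U_\beta$ and a splitting $S$ of $\varphi_z$. Join $(\varphi_{y_\alpha},S_\alpha)$ to $(\varphi_z,S)$ by a split path in $W_\alpha$, and continue to $(\varphi_{y_\beta},S_\beta)$ by a split path in $W_\beta$. Placing the pairs $(\varphi_{y_\alpha},S_\alpha)$ at the vertices and these paths along the edges gives a family $(\pi_t,S_t)_{t\in\Gamma}$. Define
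\[
 \psi(b)(t)=\pi_t(b),\qquad C=\{c\in\tilde B: c(t)\in S_t\text{ for all }t\in\Gamma\}.
\]
Any $s\in S_t$ is the value at $t$ of an element of $C$: transport $s$ along the edges containing $t$ by the unitary paths, and multiply by a bump function at $t$. So $C(t)=S_t$, and $\psi$ is split.

For $y\in Y$, the point $g(y)$ lies in the vertex or edge spanned by those $v_\alpha$ with $y\in U_\alpha$. Hence $\pi_{g(y)}\in W_\alpha$ for some $\alpha$ with $y\in U_\alpha$, and (a) and (b) give the first estimate. Finally, let $\tilde b$ be affine on edges with $\tilde b(v_\alpha)=a(y_\alpha)$. Then $\theta(\tilde b)(y)=\sum_\alpha h_\alpha(y)a(y_\alpha)$, and (c) gives the second estimate.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A=\varinjlim\{A_n,\varphi_n\}$ be a separable unital AH-algebra, where each $A_n$ is a building block over a space of covering dimension at most one. Then $A$ has a C*-diagonal.
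\end{theorem}

\begin{proof}
Replacing each $A_n$ by its image in $A$, we may assume that the $A_n$ are increasing subalgebras of $A$ of the form \eqref{eq:block}. By separability, we can choose $a_n\in A_n$ such that every tail of the sequence $(a_n)$ is dense in $A$.

We construct graph blocks $B_n$, homomorphisms $\theta_n\colon B_n\to A_n$, elements $b_n\in B_n$ and split maps $\psi_n\colon B_n\to B_{n+1}$, fixing a dense sequence in each $B_n$ as we go. Start with $B_1=\C$, $b_1=0$ and $F_0=\emptyset$. Given $B_n$, $\theta_n$ and $b_n$, choose a finite set $F_n\subseteq B_n$ which contains $b_n$, the image of $F_{n-1}$, and the images of the first $n$ terms of the dense sequences in $B_1,\dots,B_n$. Proposition~\ref{prop:approx}, applied to $\theta_n\colon B_n\to A_n\subseteq A_{n+1}$, provides $B_{n+1}$, $\psi_n$, $\theta_{n+1}$ and $b_{n+1}$ with
\[
 \norm{\theta_{n+1}\psi_n(b)-\theta_n(b)}<2^{-n}\quad(b\in F_n),\qquad
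 \norm{\theta_{n+1}(b_{n+1})-a_{n+1}}<2^{-n}.
\]
By the first estimate, the limit
\[
 \rho_k(b)=\lim_{n\to\infty}\theta_n\psi_{n-1}\cdots\psi_k(b)
\]
exists for $b$ in a dense subset of $B_k$, and hence for all $b\in B_k$. The $\rho_k\colon B_k\to A$ are homomorphisms with $\rho_{k+1}\psi_k=\rho_k$. The two estimates give $\norm{\rho_n(b_n)-a_n}\le 2^{2-n}$ for $n\ge2$, so the images of the $\rho_n$ have dense union. Now apply Proposition~\ref{prop:split} with $D_1=\C$.
\end{proof}

This completes the proof of Theorem~\ref{thmB}, which covers in particular all unital AI- and A$\mathbb T$-algebras. We end the section by showing that separability is needed.

\begin{example}\label{ex:nonsep}
Let $I=I_1\sqcup I_2$ be a discrete space with $I_1$ and $I_2$ uncountable, and let $Y$ be the one-point compactification of $I\times(0,1]$. As an inverse limit of finite stars, $Y$ is a Hausdorff continuum of dimension one. Every $f\in C(Y,M_2)$ satisfies $f(i,1)=f(\infty)$ for all but countably many $i$.

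Fix non-commuting rank one projections $p_1,p_2\in M_2$. Let $C\subseteq C(Y,M_2)$ be generated by $1$ and the functions $fp_l$, where $f\in C_0(I_l\times(0,1])$ and $l=1,2$. Then $C\cong C(Y)$. Let $A$ be the algebra of convergent sequences $(a_k)$ in $C(Y,M_2)$ whose limit lies in $C$. The sequences which are constant for $k>n$ form a subalgebra
\[
 A_n\cong C(Y,M_2)^{\oplus n}\oplus C(Y),
\]
and the $A_n$ increase to a dense subalgebra of $A$.

Suppose that $D\subseteq A$ is a C*-diagonal. As noted in \S~\ref{ss:diag}, the surjection $a\mapsto a_k(\infty)$ maps $D$ onto a masa of $M_2$. So there is $d^{(k)}\in D$ for which $e_k=d^{(k)}_k(\infty)$ is a rank one projection. By uncountability, there are $i_l\in I_l$ with $d^{(k)}_k(i_l,1)=e_k$ for all $k$ and $l=1,2$.

By unique extension, the image of $D$ under $a\mapsto\lim_k a_k$ separates the characters of $C$, so it equals $C$. Hence some $d\in D$ satisfies $d_k(i_l,1)\to p_l$ for $l=1,2$. Since $d$ commutes with $d^{(k)}$, the matrix $d_k(i_l,1)$ commutes with $e_k$. Any cluster point of $(e_k)$ is thus a rank one projection commuting with both $p_1$ and $p_2$, which is impossible. So $A$ has no C*-diagonal.
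\end{example}

\section{C*-diagonals in AH-algebras with generalized diagonal connecting maps}

We recall the setting of \cite[\S~4]{LR}. Let $A_n=p_nC(Z_n,M_{r_n})p_n$, where $Z_n$ is compact Hausdorff and $p_n$ is a nowhere vanishing projection, and let $r_{n+1}=r_ns_n$. Assume that $p_1$ is a finite sum of orthogonal projections of pointwise rank at most one. The connecting maps are \emph{generalized diagonal} if they are finite sums
\[
 \varphi_n(a)=\sum_j(a\circ\lambda_{n,j})\otimes q_{n,j},
\]
where the $\lambda_{n,j}\colon Z_{n+1}\to Z_n$ are continuous and the $q_{n,j}\in C(Z_{n+1},M_{s_n})$ are orthogonal projections of pointwise rank at most one. As explained there, this includes the Villadsen algebras of both kinds, Toms's non-classifiable algebras and the Goodearl algebras.

\begin{theorem}\label{thm:gendiag}
If the $\varphi_n$ are unital and generalized diagonal, then $\varinjlim\{A_n,\varphi_n\}$ has a C*-diagonal.
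\end{theorem}

\begin{proof}
The summands of $p_1$ and the centre generate a fibrewise diagonal in $A_1$. For fixed $n$, the projections $e_j=(p_n\circ\lambda_{n,j})\otimes q_{n,j}$ are orthogonal, sum to $p_{n+1}$ and commute with $\varphi_n(A_n)$. Whenever $e_j(z)\neq0$, the representation $e_j(z)(\varphi_n)_z$ is equivalent to evaluation at $\lambda_{n,j}(z)$, so it is irreducible. Hence $\varphi_n$ is split, with $C$ the span of the $e_j$, and Proposition~\ref{prop:split} applies.
\end{proof}

\end{document}
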